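# Non-perturbative Clustering of Galaxies with Dynamical Dark Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate the configurational integral of $N$ galaxies interacting through softened gravity and a varying $\Lambda$, without expanding in either force. We obtain a closed form for the free energy, with an explicit logarithmic error bound, for every $N$, temperature and $\Lambda\ge0$. For small softening it gives four phases with exact boundaries. At fixed parameters and large $N$ we determine the partition function up to a bounded factor, and find that dark energy splits the cluster into two equal parts above an explicit value $\Lambda_c$. The entropy, the counts in cells and the correlation function follow. The entropy decreases once $\Lambda(t)$ has fallen below $\Lambda_c$, and the correlation function is not an $r^{-1.8}$ law. We also prove that no amount of dark energy keeps a spherical isothermal gas of radius $R$ stable below $T=GNm^2/9R$.

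## 1 Introduction

Distant supernovae show that the cosmic expansion is speeding up (Riess et al. 1998). The simplest explanation is a cosmological constant, and many alternatives let the dark energy evolve (Copeland, Sami & Tsujikawa 2006). Its effect on clustering can be studied by treating galaxies as a gravitating gas (Saslaw & Hamilton 1984). Ahmad, Saslaw & Bhat (2002) proposed a closed form for the configurational integral of such a gas. Hameeda et al. (2016) added a constant $\Lambda$, and Pourhassan et al. (2017, hereafter P17) let it vary with time. P17 find $Q_N=V^N(1+Yx)^{N-1}$, where $x$ measures the gravitational coupling and $Y$ is linear in $\Lambda(t)$. They go on to obtain the thermodynamics, a distribution function, a second law and a correlation function close to $r^{-1.8}$. Their formula linearizes the Boltzmann factor, keeps $N-1$ of the $N(N-1)/2$ first-order pair terms, and carries no error estimate. The same scheme underlies the second-order version reviewed by Saslaw & Yang (2009).

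Work beyond weak coupling has used mean-field theory, which reduces the large-$N$ free energy to a variational problem (Messer & Spohn 1982; Kiessling 1989). For $\Lambda=0$, Kiessling proved collapse as the softening is removed, and Chavanis & Ispolatov (2002) and Chavanis (2006) described the transition between gas and cluster. For $\Lambda>0$, de Vega & Siebert (2005a,b) solved the spherical equations numerically and ran Monte Carlo simulations. Axenides, Georgiou & Roupas (2012, 2013) found that dark energy restores radially stable spheres at low temperature. Double clusters have been found numerically in rotating systems (Votyakov et al. 2002). To our knowledge, neither the global equilibrium with dark energy nor the non-spherical stability of these spheres has been determined.

We prove three results. Equation (11) gives the partition function of the P17 model for all parameter values, with explicit error bounds. Equation (22) gives it up to a bounded factor at large $N$. Equations (30) and (31) limit the stability of the diffuse gas, which could otherwise survive as a metastable state.

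Section 2 derives the partition function. Section 3 treats thermodynamics and stability, and Section 4 the counts in cells. Section 5 examines the second law, Section 6 gives the correlation function, and Section 7 concludes.

## 2 Statistics

Consider $N\ge2$ galaxies of mass $m$ in a ball of radius $R$ and volume $V$. With Boltzmann's constant equal to one and a phase-space normalization $\lambda$,

$$Z_N=\frac{1}{N!}\Big(\frac{2\pi mT}{\lambda^2}\Big)^{3N/2}Q_N,\qquad Q_N=\int e^{-\sum_{i<j}\Phi(r_{ij})/T}\,d^{3N}r, \tag{1}$$

$$\Phi(r)=-\frac{Gm^2}{\sqrt{r^2+\epsilon^2}}-\frac{\Lambda(t)r^2}{6},\qquad 0<\epsilon\le R,\quad \Lambda(t)\ge0. \tag{2}$$

As in P17, the system is in equilibrium at the instantaneous value of $\Lambda$. Rescale the positions to points $\mathbf x_i$ of the unit ball $B$, write $s_{ij}=|\mathbf x_i-\mathbf x_j|^2$, and set

$$\delta=\frac{\epsilon}{R},\quad \kappa=\frac{Gm^2}{RT},\quad \eta=N\kappa,\quad g(s)=\frac1{\sqrt{s+\delta^2}},\quad d=g(0)-g(4)\ge\frac1{2\delta}. \tag{3}$$

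We measure the dark energy by

$$\theta=\frac{\Lambda(t)}{\Lambda_c},\qquad \Lambda_c=\frac{3Gm^2}{2R^2}\Big(\frac1\epsilon-\frac1{\sqrt{4R^2+\epsilon^2}}\Big). \tag{4}$$

If $\langle\cdot\rangle_0$ denotes the average over independent uniform points of $B$, then

$$q_N\equiv\frac{Q_N}{V^N}=\langle e^{\kappa H}\rangle_0,\qquad H=\sum_{i<j}\varphi(s_{ij}),\qquad \varphi(s)=g(s)+\frac{\theta d}{4}s. \tag{5}$$

Let $D(s)=g(0)-ds/4-g(s)$ be the gap between $g$ and its chord on $[0,4]$. Since $g''>0$, we have $D(s)\asymp s(4-s)$, where $\asymp$ means that the ratio lies between two positive constants. The variance of the positions is

$$\sigma^2=\frac1{N^2}\sum_{i<j}s_{ij}=\frac1N\sum_i|\mathbf x_i|^2-\Big|\frac1N\sum_i\mathbf x_i\Big|^2\in[0,1].$$

These definitions give the identity

$$H=\binom N2g(0)+\frac{(\theta-1)d}{4}N^2\sigma^2-\sum_{i<j}D(s_{ij}). \tag{6}$$

It favours one cluster for $\theta<1$ and two antipodal clusters for $\theta>1$. Antipodal maximizers of this kind go back to Björck (1956). The task is to include the entropy.

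### All parameter values

Define

$$A=\frac{\eta d}{2},\qquad \ell=\frac{\theta A}{2}=\frac{N\Lambda R^2}{6T},\qquad L=3\ln\frac R\epsilon,\qquad M=2+A+\ell, \tag{7}$$

$$\Psi=\max\Big\{\ell,\ \ \ell+\frac A2-L,\ \ \max_{1/2\le p\le1}\big[Ap^2-Lp+4\ell p(1-p)\big]\Big\}. \tag{8}$$

The three entries describe a gas, two equal clusters, and one cluster holding a fraction $p$ of the galaxies. Put $h(s)=[g(s)-g(4)]/d$, so that $0\le h\le1-s/4$. Then

$$\kappa H=\binom N2\kappa g(4)+X,\qquad X=\frac{2A}{N}\sum_{i<j}h(s_{ij})+N\ell\sigma^2. \tag{9}$$

We compare $N^{-1}\ln\langle e^X\rangle_0$ with $\Psi$.

*Lower bound.* Place $n$ galaxies in one small ball and $N-n$ in another, the two balls touching the wall at opposite poles. Each ball is either loose, with radius $1/M$, or tight, with radius $\delta/M$. If the tight balls hold $n'$ galaxies in all, this arrangement has probability $M^{-3N}e^{-Ln'}$.

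Pairs in different balls have $s\ge4-16/M$, so $N\ell\sigma^2\ge4\ell n(N-n)/N-4N$. Pairs in a tight ball have $h\ge1-4/M^2$. Tight balls holding fractions $p_j$ therefore add at least $NA\sum p_j^2-A-N/2$ to $X$.

Take two loose balls or two tight balls with $n=\lfloor N/2\rfloor$, or take only the first ball tight with $n=\lfloor pN\rfloor$. These choices give the three entries of (8), and rounding costs at most $2A+4\ell$. Hence

$$N^{-1}\ln\langle e^X\rangle_0\ge\Psi-3\ln M-5-4M/N.$$

*Upper bound.* The inequality $h\le1-s/4$ gives

$$X\le N[A+(\ell-A/2)\sigma^2]\le N(\Psi+L).$$

This suffices if $L\le6\ln M$, so assume $\delta<M^{-2}$. We count galaxies in cells, in the spirit of Hertel & Thirring (1971), and average over shifts of the grid, as in Conlon, Lieb & Yau (1988).

Take a cubic grid of side $\varrho=M\delta<1/M$ with a uniformly random shift. It separates two points at distance $r$ with probability at most $\sqrt3\,r/\varrho$. Since $h(r^2)\le\min(1,2\delta/r)$,

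$$h(s_{ij})\le\operatorname{Prob}(i,j\text{ share a cube})+2\sqrt3/M.$$

By Jensen's inequality, at a cost $e^{2\sqrt3N}$ we may fix the grid and replace $X$ by $(A/N)\sum_cn_c(n_c-1)+N\ell\sigma^2$, where $n_c$ are the occupation numbers.

Cubes with $n_c\le N/M$ contribute at most $N$. Fewer than $M$ cubes remain, with occupations $n_j=Np_j$, ordered so that $p_1\ge p_2\ge\dots$. Label each galaxy by the index $j$ of its cube, or by $0$ if it is in none of them. There are at most $(M+1)^N$ labellings. Each has probability at most

$$\prod_j\varrho^{3(n_j-1)}\le M^{3N}e^{-L\sum_j(n_j-1)}.$$

Suppose $p_1>1/2$, and let $\mathbf c$ be the centroid of the first group. The variance is at most the mean square distance from $(2p_1-1)\mathbf c$, so

$$\sigma^2\le4p_1(1-p_1)^2+3\varrho^2+4p_1^2(1-p_1)=4p_1(1-p_1)+3\varrho^2.$$

Here $3\ell\varrho^2\le3/8$. Also $(n_j-1)(Ap_j-L)\le Np_j(Ap_j-L)_+$, where $x_+=\max(x,0)$. Collecting the factors,

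$$\frac{\ln\langle e^X\rangle_0}{N}\le\max_{\{p_j\}}\Big[\sum_jp_j(Ap_j-L)_++\ell-\ell(2p_1-1)_+^2\Big]+4\ln M+6. \tag{10}$$

The bracket is at most $\Psi$. For $p_1\le1/2$ it is at most $\ell+(A/2-L)_+$. For $p=p_1>1/2$, the other groups contribute at most $(1-p)[A(1-p)-L]_+$. If this vanishes, the first or third entry of (8) bounds the bracket. Otherwise the bracket is at most $A-L+(4\ell-2A)p(1-p)$. This lies between its values at $p=1$ and $p=1/2$, and both are at most $\Psi$.

We have proved that, **for all $N\ge2$, $T>0$, $\Lambda\ge0$ and $0<\epsilon\le R$,**

$$\boxed{\,-3\ln M-5-\frac{4M}{N}\ \le\ \frac1N\ln\frac{Q_N}{V^N}-\frac{(N-1)\kappa}{2\sqrt{4+\delta^2}}-\Psi\ \le\ 6\ln M+6.\,} \tag{11}$$

### Large $N$ at fixed softening

We now sharpen (11). Fix $\delta$, $\theta\ne1$ and $\kappa_0>0$, and assume $\kappa\le\kappa_0$ and $\eta\ge\eta_0$ with $\eta_0$ large. The positive constants $c$, $C$, $\eta_0$ and all implied constants depend only on $\delta,\theta,\kappa_0$. Note that $N/\eta=1/\kappa\ge1/\kappa_0$.

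We use Laplace's method, which Ben Arous & Brunaud (1990) developed for mean-field systems at fixed $\eta$. Here the estimates must be uniform as $\eta$ grows with $N$.

Put $H_*=\binom N2g(0)+(\theta-1)_+dN^2/4$ and $E=H_*-H$. By (6),

$$E=\sum_{i<j}D(s_{ij})+\frac{|\theta-1|d}{4}\times\begin{cases}N^2\sigma^2,&\theta<1,\\[2pt] N\sum_i(1-|\mathbf x_i|^2)+|\sum_i\mathbf x_i|^2,&\theta>1.\end{cases} \tag{12}$$

Define

$$a=-\varphi'(0)=\frac1{2\delta^3}-\frac{\theta d}{4},\qquad b=\varphi'(4)=\frac{\theta d}{4}-\frac1{2(4+\delta^2)^{3/2}}. \tag{13}$$

By convexity, $a>0$ for $\theta<1$ and $b>0$ for $\theta>1$. The sum $a+b$ is positive and independent of $\Lambda$. Set

$$z=\frac3{4\pi}\Big(\frac{\pi}{a\eta}\Big)^{3/2}\quad(\theta<1),\qquad z=\frac{3}{2b(a+b)\eta^2}\quad(\theta>1). \tag{14}$$

*Frames.* A frame assigns an anchor point $\mathbf u_i$ to each galaxy.

- For $\theta<1$, all galaxies form one group with one anchor $\mathbf u\in B$. We put $\Omega_{\mathbf u}=\{\mathbf x\in\mathbb R^3:|\mathbf x-\mathbf u|\le2\}$ and $k=3$.
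- For $\theta>1$, they are split into two groups of sizes $n_\pm$, anchored at unit vectors $\mathbf u_\pm$. We put $\Omega_{\mathbf u}=\{\mathbf x\in B:|\mathbf x-\mathbf u|\le7/4\}$ and $k=4$.

Frames are measured by volume in the first case, and by counting measure times the two areas in the second. The cost of displacing one galaxy from its anchor is

$$w_{\mathbf u}(\mathbf x)=\begin{cases}\varphi(0)-\varphi(|\mathbf x-\mathbf u|^2),&\theta<1,\\[2pt] \tfrac12\big[\varphi(0)+\varphi(4)-\varphi(|\mathbf x-\mathbf u|^2)-\varphi(|\mathbf x+\mathbf u|^2)\big],&\theta>1.\end{cases} \tag{15}$$

In the first case, $w\asymp|\mathbf x-\mathbf u|^2$ and $w=a|\mathbf x-\mathbf u|^2+O(w^2)$ on $\Omega_{\mathbf u}$. In the second,

$$w=\tfrac14(\theta-1)d(1-|\mathbf x|^2)+\tfrac12\big[D(|\mathbf x-\mathbf u|^2)+D(|\mathbf x+\mathbf u|^2)\big].$$

Thus $w\asymp1-|\mathbf x|+|\mathbf x-\mathbf u|^2$ on $\Omega_{\mathbf u}$. If $\vartheta$ is the angle from $\mathbf u$, Taylor expansion gives $w=2b(1-|\mathbf x|)+\frac12(a+b)\vartheta^2+O(w^2)$. Therefore

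$$\zeta(\eta)\equiv\frac3{4\pi}\int_{\Omega_{\mathbf u}}e^{-\eta w}d^3x=[1+O(1/\eta)]\times\begin{cases}z,&\theta<1,\\ z/2,&\theta>1,\end{cases} \tag{16}$$

and $w$ has mean $O(1/\eta)$ under the weight $e^{-\eta w}$. Both facts remain true if $\Omega_{\mathbf u}$ is cut down to $|\mathbf x-\mathbf u|\le1/4$.

Let $J$ be the value of $E$ when every galaxy sits at its anchor. It vanishes for $\theta<1$. For $\theta>1$, with $\Delta=|\mathbf u_++\mathbf u_-|$,

$$J=\tfrac14(\theta-1)d\big[(n_+-n_-)^2+n_+n_-\Delta^2\big]+n_+n_-D(4-\Delta^2)\asymp(n_+-n_-)^2+N^2\Delta^2. \tag{17}$$

*Expansion about a frame.* Suppose that $\mathbf x_i\in B\cap\Omega_{\mathbf u_i}$ for all $i$, and put

$$W=\sum_iw_{\mathbf u_i}(\mathbf x_i),\qquad \mu=\sum_{\rm groups}\Big|\sum_{i\in\rm group}(\mathbf x_i-\mathbf u_i)\Big|.$$

Let $\nu$ be the signed measure with weight $+1$ at each $\mathbf x_i$ and $-1$ at each $\mathbf u_i$. Taylor's theorem gives $|\int f\,d\nu|\le C\|f\|_{C^2}(\mu+W)$, and the same holds for each group separately.

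With $K(\mathbf x,\mathbf y)=\varphi(|\mathbf x-\mathbf y|^2)$ and $\Gamma(\mathbf x)=\sum_jK(\mathbf x,\mathbf u_j)$, we have exactly

$$J-E=\int\Gamma\,d\nu+\frac12\iint K\,d\nu\,d\nu.$$

The last term is $O((\mu+W)^2)$, by the Taylor bound in each variable. For $\theta<1$ the first term equals $-NW$. For $\theta>1$, on the group $\pm$ write

$$\Gamma=\tfrac N2\big[K(\cdot,\mathbf u_\pm)+K(\cdot,-\mathbf u_\pm)\big]+f_\pm.$$

The bracket contributes $-NW$ in total, and $\|f_\pm\|_{C^2}\le C\sqrt J$ by (17). In both cases,

$$E=J+NW+O\big((\mu+W)^2+\sqrt J\,(\mu+W)\big). \tag{18}$$

*Choice of frames.* We claim that, for a small constant $c_0$, every configuration with $E\le c_0N^2$ has a set of frames of measure at least $c(N\eta)^{-k/2}$ on which $\mathbf x_i\in\Omega_{\mathbf u_i}$ and

$$\mu\le C\big(W+\sqrt{N/\eta}\big),\qquad \eta W+\kappa J\le C(\kappa E+1). \tag{19}$$

For $\theta<1$, take any $\mathbf u\in B$ within $(N\eta)^{-1/2}$ of the centroid. Then (19) follows from (12).

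For $\theta>1$, averaging (12) over $j$ gives a galaxy with $N(1-|\mathbf x_j|)+\sum_iD(s_{ij})\le CE/N$. Put $\mathbf e=\mathbf x_j/|\mathbf x_j|$. As $D$ is Lipschitz, $\sum_iD(|\mathbf x_i-\mathbf e|^2)\le CE/N$.

Split the galaxies by the sign of $\mathbf x_i\cdot\mathbf e$. If $\mathbf x\cdot\mathbf e\ge0$, then $|\mathbf x-\mathbf e|^2\le2$. Otherwise $|\mathbf x-\mathbf e|^2\ge1$ and $4-|\mathbf x-\mathbf e|^2\ge|\mathbf x+\mathbf e|^2$. Using $D\asymp s(4-s)$, (12) and the Cauchy–Schwarz inequality,

$$\sum_i\big(1-|\mathbf x_i|+|\mathbf x_i\mp\mathbf e|^2\big)\le\frac{CE}{N},\qquad |n_+-n_-|\le\Big|\sum_i\mathbf x_i\Big|+\sum_i|\mathbf x_i\mp\mathbf e|\le C\sqrt E. \tag{20}$$

For small $c_0$, both groups hold at least $N/4$ galaxies, and their centroids $\mathbf c_\pm$ lie within $C\sqrt E/N$ of $\pm\mathbf e$. Take any unit vectors $\mathbf u_\pm$ within $(N\eta)^{-1/2}$ of $\mathbf c_\pm/|\mathbf c_\pm|$. Then

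$$|\mathbf u_\pm\mp\mathbf e|\le C\sqrt E/N+(N\eta)^{-1/2}\le1/4.$$

This gives $\mathbf x_i\in\Omega_{\mathbf u_i}$ and, with (17) and (20), the second inequality of (19). The first follows from

$$n_\pm(1-|\mathbf c_\pm|)\le\sum_{i\in\pm}(1-\mathbf x_i\cdot\mathbf u_\pm)\le CW.$$

*Upper bound.* On these frames, (18) and (19) give $\kappa E\ge\kappa J/2+\eta W-C\kappa W^2-C$. Use this when $W\le C_1N/\eta$, and the second inequality of (19) otherwise. The result is

$$e^{-\kappa E}\le e^{CN/\eta}\,e^{-c\kappa J}\big[e^{-\eta W}+e^{-cC_1N/2}e^{-c\eta W/2}\big], \tag{21}$$

with $c$ independent of $C_1$. Since $\zeta(c\eta/2)/\zeta(\eta)$ is bounded, we can fix $C_1$ so that the bracket integrates over the positions to at most $\zeta(\eta)^N(1+e^{-N})$.

The integral of $e^{-c\kappa J}$ over all frames is a constant for $\theta<1$. For $\theta>1$, by (17), it is at most

$$\frac{C}{N\eta}\sum_n\binom Nne^{-c\kappa(2n-N)^2}\le\frac{C\,2^N(1+\kappa^{-1/2})}{N^{3/2}\eta}.$$

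Average (21) over the frames of each configuration, whose measure is at least $c(N\eta)^{-k/2}$, and then over configurations. This gives $\langle e^{-\kappa E}\rangle_0\le e^{CN/\eta}Z_*$, where

$$Z_*=(N\eta)^{3/2}z^N\quad(\theta<1),\qquad Z_*=\eta\sqrt N\,z^N\quad(\theta>1).$$

The omitted configurations, with $E>c_0N^2$, contribute at most $e^{-c_0\eta N}\le e^{-N}Z_*$ when $\eta_0$ is large.

*Lower bound.* Use only frames with $|\mathbf u|\le1/2$ if $\theta<1$, and with $n_+=\lfloor N/2\rfloor$ and $\mathbf u_-=-\mathbf u_+$ if $\theta>1$. Then $J\le C$. Draw the galaxies independently with weight $e^{-\eta w}$ from the cut-down regions, which lie in $B$.

For $\theta>1$, let $\mu_\perp$ be $\mu$ computed with the components perpendicular to $\mathbf u_+$ only. For $\theta<1$, let $\mu_\perp=\mu$. In both cases $\mu\le\mu_\perp+CW$. The components entering $\mu_\perp$ have mean zero by symmetry and variance $O(1/\eta)$. By Markov's inequality, with probability at least $1/2$,

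$$W\le CN/\eta,\qquad \mu_\perp^2\le CN/\eta.$$

On this event, (18) gives $\kappa E\le\eta W+CN/\eta$.

A configuration in this event determines the two groups, when there are two, up to exchange. It also fixes $\mathbf u$ or $\mathbf u_+$ to within $C(N\eta)^{-1/2}$, through the centroid of its group. When we integrate over frames, each configuration is therefore counted with weight at most $C(N\eta)^{-3/2}$ for $\theta<1$, and $C(N\eta)^{-1}$ for $\theta>1$. With (16) and $\binom N{\lfloor N/2\rfloor}\asymp2^N/\sqrt N$, we get $\langle e^{-\kappa E}\rangle_0\ge e^{-CN/\eta}Z_*$.

The two bounds match. **For fixed $\delta$ and $\theta\neq1$, with $\kappa\le\kappa_0$ and $\eta\ge\eta_0$,**

$$\boxed{\ln\frac{Q_N}{V^N}=\frac{N(N-1)Gm^2}{2\epsilon T}+\frac{N^2R^2(\Lambda-\Lambda_c)_+}{6T}+N\ln z+\begin{cases}\frac32\ln(N\eta),&\Lambda<\Lambda_c\\[2pt] \ln(\eta\sqrt N),&\Lambda>\Lambda_c\end{cases}\ +\ O\Big(\frac N\eta\Big).} \tag{22}$$

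At fixed $T,V,\epsilon,\Lambda$ the error stays bounded as $N\to\infty$. In that limit $\ln(Q_N/V^N)$ grows as $N^2$, whereas the P17 formula grows as $N$ at fixed $Yx$. Equation (22) also covers the mean-field limit, $N\to\infty$ at fixed large $\eta$.

The proof also controls probabilities. Let $P_\omega$ be the product law proportional to $e^{-\eta W}$ in the frame $\omega$. Insert the indicator of an event $\mathcal E$ in the upper bound and divide by the lower bound. Frames with $J>N^2/\eta$ lose a factor $e^{-cN}$ in (21), so the Gibbs probability obeys

$$P(\mathcal E)\le e^{CN/\eta}\Big[\int P_\omega(\mathcal E)\,\pi(d\omega)+e^{-cN}\Big]. \tag{23}$$

Here $\pi$ has mass at most one and is carried by frames with $J\le N^2/\eta$. For $\theta<1$ it is the uniform law on $B$.

## 3 Thermodynamics

Equations (11) and (22) give the free energy $F=-T\ln Z_N$ directly. The function $\ln q_N$ is convex in $\kappa$, so its derivative lies between the difference quotients at $\kappa(1\pm\eta^{-1/2})$. Applying this to (22), with $\gamma=3/2$ for $\theta<1$ and $\gamma=2$ for $\theta>1$, gives

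$$\frac{U}{NT}=\frac32+\gamma-\frac{\kappa H_*}{N}+O(\eta^{-1/2}),\qquad \frac{S-S_{\rm id}}{N}=\gamma+\ln z+O(\eta^{-1/2}), \tag{24}$$

where $S_{\rm id}$ is the ideal-gas entropy. The exact specific heat is $3N/2+\kappa^2\operatorname{Var}H$. It is always positive, so the negative values found in P17 come from their approximation.

### Phase diagram

Let $\epsilon/R\to0$ and $N\to\infty$, at any relative rate, with $\theta$ and

$$\alpha=\frac AL\simeq\frac{GNm^2}{6\epsilon T\ln(R/\epsilon)}$$

fixed. The errors in (11) are then $o(L)$, so $\Psi/L$ is the exact limit of $\ln\langle e^X\rangle_0/NL$.

The third entry of (8) has an interior maximum precisely when $\alpha>1$ and $\theta>1-1/(2\alpha)$. It lies at

$$p_*=\frac{2\alpha\theta-1}{2\alpha(2\theta-1)}. \tag{25}$$

In units of $L$, this maximum exceeds the first and second entries by

$$\frac{1-2\alpha\theta(2-\alpha)}{4\alpha(2\theta-1)}\qquad\text{and}\qquad\frac{1-2\alpha(\alpha-2)(\theta-1)}{4\alpha(2\theta-1)},$$

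respectively. The endpoint $p=1$ has the value $\alpha-1$, and the endpoint $p=1/2$ is the average of the first two entries. Comparing these values, the gas gives way to clusters at

$$\alpha_c(\theta)=\begin{cases}2/(2-\theta),&\theta\le2/3,\\[2pt] 1+\sqrt{1-1/(2\theta)},&\theta\ge2/3.\end{cases} \tag{26}$$

As a clustering parameter we take the Gibbs average $\mathcal B=\langle h(s_{12})\rangle\in[0,1]$, the gravitational binding energy as a fraction of its range. Derivatives of convex functions converge wherever the limit is differentiable. Inside each phase, therefore, $\mathcal B\to\partial\Psi/\partial A$. Since $\Psi$ is homogeneous in $(A,\ell,L)$, also $(S-S_{\rm id})/NL\to\partial\Psi/\partial L$.

| Phase | Region | $\mathcal B$ | $(S-S_{\rm id})/NL$ |
|---|---|---|---|
| Gas | $\alpha<\alpha_c$ | $0$ | $0$ |
| One cluster | $\alpha>\alpha_c$ and $\theta<1-\frac1{2\alpha}$ | $1$ | $-1$ |
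| Two clusters | $\alpha>2$ and $\theta>1+\frac1{2\alpha(\alpha-2)}$ | $1/2$ | $-1$ |
| Cluster and gas | the remaining region | $p_*^2$ | $-p_*$ |

The entropy is continuous between the one-cluster phase and the cluster-and-gas phase, and jumps across every other boundary. Because $1\le\alpha_c<2$, dark energy can lower the collapse temperature by at most a factor of two.

### Stability of the diffuse gas

A diffuse gas may persist as a metastable state. Such states are described, for $\epsilon=0$, by critical points of the mean-field free energy

$$\mathcal F[\rho]=\int\rho\ln\rho-\frac\eta2\iint\frac{\rho(\mathbf x)\rho(\mathbf x')}{|\mathbf x-\mathbf x'|}-\ell\int|\mathbf x|^2\rho+\chi\ell\Big|\int\mathbf x\rho\Big|^2, \tag{27}$$

where $\rho$ is a probability density on $B$. The pair potential (2) has $\chi=1$. De Vega & Siebert (2005a) and Axenides et al. (2012, 2013) treat dark energy as an external field, which is $\chi=0$.

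Both models have the same regular spherical equilibria. With $y=4\pi\eta\rho$ and $\psi_0=y'/y$, these satisfy

$$\psi_0'+\frac2r\psi_0=6\ell-y,\qquad \int_0^1y\,r^2dr=\eta. \tag{28}$$

The level $y=6\ell$ is a mass density equal to $2\rho_\Lambda$, twice the vacuum density.

The second variation is diagonal in spherical harmonics, and the $\chi$ term affects only degree $l=1$. Take a perturbation $\rho_1$ of degree $l\ge1$, with $l\ge2$ if $\chi=1$. The variational principle for the Newtonian energy writes the second variation as

$$\inf_\Theta\Big[\int\frac{\rho_1^2}{\rho}-2\eta\int\rho_1\Theta+\frac{\eta}{4\pi}\int_{\mathbb R^3}|\nabla\Theta|^2\Big].$$

For given $\Theta=\psi(r)Y_{lm}$, the minimum over $\rho_1$ is at $\rho_1=\eta\rho\Theta$. The sector is therefore stable, in the sense of a non-negative second variation, exactly when

$$I_l[\psi]=\int_0^\infty\big[r^2\psi'^2+l(l+1)\psi^2\big]dr-\int_0^1y\,\psi^2r^2dr\ge0\quad\text{for all }\psi. \tag{29}$$

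The choice $\psi=\min(1,r^{-l-1})$ gives $I_l=(l+1)^2-\eta$. Hence, **whatever the value of $\Lambda$, every spherical equilibrium is unstable if**

$$\frac{GNm^2}{RT}>9\quad(\chi=1),\qquad \frac{GNm^2}{RT}>4\quad(\chi=0). \tag{30}$$

The bound $9$ also holds if the centre of mass is held fixed, since an $l=2$ mode does not move it. These modes leave the energy unchanged to first order, so they are unstable in the microcanonical ensemble too.

For $\chi=0$ we can find the exact criterion. Since $I_l$ increases with $l$, only $l=1$ matters. Differentiating (28) shows that $\psi_0$ solves the Euler equation of $I_1$ in $r<1$. Suppose the equilibrium is not uniform, so that $y(0)\ne6\ell$.

If $6\ell-y$ has no zero in $[0,1)$, then $r^2\psi_0=\int_0^r(6\ell-y)r'^2dr'$ has none in $(0,1]$. The $C^1$ continuation of $\psi_0$ as a solution in $r>1$ satisfies

$$r^2\psi_0=\psi_0(1)+\tfrac13[6\ell-y(1)](r^3-1),$$

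and has no zero either. Jacobi's identity then gives $I_1[\psi]=\int r^2\psi_0^2[(\psi/\psi_0)']^2dr\ge0$ for $\psi$ compactly supported in $(0,\infty)$, and by density for all $\psi$.

If instead $6\ell-y$ has a first zero $r_0<1$, then $\psi_0(r_0)\neq0$. Take $\psi=\psi_0$ for $r\le r_0$ and $\psi=\psi_0(r_0)(r_0/r)^2$ beyond. Integration by parts gives

$$I_1=r_0^2\psi_0(r_0)[6\ell-y(r_0)]-\int_{r_0}^1y\psi^2r^2dr<0.$$

Thus, **for $\chi=0$, a non-uniform spherical equilibrium is stable against all non-spherical perturbations if and only if its mass density satisfies**

$$\rho_{\rm mass}(r)\ne2\rho_\Lambda\quad\text{everywhere inside the wall}. \tag{31}$$

For the uniform solution $y=3\eta$, the same argument applies with the spherical Bessel function $j_1(\sqrt{3\eta}\,r)$ in place of $\psi_0$, and $\sqrt{3\eta}\,j_0(\sqrt{3\eta}\,r)$ in place of $6\ell-y$. It gives stability exactly for $\eta\le\pi^2/3\approx3.29$. The radial threshold of Axenides et al. (2012) is $6.73$. By (30), the reentrant branches that they find radially stable are unstable wherever $\eta>4$.

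## 4 Grand canonical ensemble

Since $\varphi\ge g(4)>0$, we have $q_N\ge e^{\kappa g(4)N(N-1)/2}$. The grand partition function therefore diverges at every positive activity, as is usual for an unstable potential (Ruelle 1969). The distribution function of P17 cannot be obtained from (1) and (2) in this way. Counts are well defined, however, in a part of the volume at fixed $N$.

Let $N\to\infty$ at fixed $T,V,\epsilon$ and $\Lambda\ne\Lambda_c$, so that the prefactor in (23) is constant. Under $P_\omega$ the galaxies lie at mean square distance $O(1/N)$ from their anchors. For $\theta>1$, the condition $J\le N^2/\eta$ forces $n_\pm/N\to1/2$ and $\mathbf u_++\mathbf u_-\to0$. For $\theta<1$, anchors within $N^{-1/8}$ of the centre have vanishing $\pi$-measure.

By (23), with Gibbs probability tending to one, the directions of all but $o(N)$ galaxies concentrate at one point of the sphere, or equally at two antipodal points. Rotational invariance makes these points uniformly distributed.

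Let $n$ count the galaxies in a circular cone with apex at the centre and volume fraction $v<1/2$. Then $n/N$ converges in law, and the limit is

$$\frac nN\ \to\ \begin{cases}1\text{ with probability }v,\ \text{ otherwise }0,&\Lambda<\Lambda_c,\\[2pt] \tfrac12\text{ with probability }2v,\ \text{ otherwise }0,&\Lambda>\Lambda_c.\end{cases} \tag{32}$$

The variance of $n$ is asymptotic to $v(1-v)N^2$ and $v(\frac12-v)N^2$, respectively.

## 5 Dark energy thermodynamics

Let $\Lambda(t)$ decrease strictly through $\Lambda_c$ at a time $t_c$. For the law $\Lambda=\Lambda_0t^{-\tau}$ of P17, $t_c=(\Lambda_0/\Lambda_c)^{1/\tau}$. At fixed $T$, $V$ and $\epsilon$, equation (24) gives

$$\frac{S(t_2)-S(t_1)}{N}=O(N^{-1/2})+\begin{cases}\ln[b(t_1)/b(t_2)]>0,&t_1<t_2<t_c,\\[2pt] \frac12\ln\eta+O(1),&t_1<t_c<t_2,\\[2pt] -\frac32\ln[a(t_2)/a(t_1)]<0,&t_c<t_1<t_2.\end{cases} \tag{33}$$

The entropy rises while the two clusters relax away from the wall, and jumps up when they merge. Afterwards it falls, because a weaker dark energy lets the cluster contract.

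P17 add to $S$ a dark energy entropy that does not depend on $N$, and conclude that the sum increases. The loss in the last line of (33) is proportional to $N$, so for large $N$ no such term can make up for it.

There is no conflict with the second law, since the lost entropy passes to the reservoir that fixes $T$. For any history $\Lambda(t)$ that starts in equilibrium, the mean work done on the galaxies is at least $F(t_2)-F(t_1)$ (Jarzynski 1997). Equations (11) and (22) evaluate this bound.

## 6 Dynamical evolution of the correlation function

Take the limit of Section 4, and consider the fraction of pairs closer than $s/\sqrt\eta$, for fixed $s$. Under $P_\omega$ it has variance $O(1/N)$. By (23), it converges in Gibbs probability to the limit of its $P_\omega$ mean.

The expansions before (16) determine that mean. For $\theta<1$, the vector $\sqrt\eta(\mathbf x_1-\mathbf x_2)$ tends to a three-dimensional Gaussian with variance $1/a$ per component. For $\theta>1$, half of the pairs lie in the same cluster. Its radial thickness $O(1/\eta)$ is negligible, and the scaled separation tends to a two-dimensional Gaussian with variance $2/(a+b)$ per component. Hence

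$$P\big(\sqrt\eta\,|\mathbf x_1-\mathbf x_2|\le s\big)\to\begin{cases}\displaystyle\Big(\frac a{2\pi}\Big)^{3/2}\int_0^s4\pi s'^2e^{-as'^2/2}ds',&\Lambda<\Lambda_c,\\[8pt] \frac12\big[1-e^{-(a+b)s^2/4}\big],&\Lambda>\Lambda_c.\end{cases} \tag{34}$$

For uniform points, small separations $r$ (in units of $R$) have probability density $3r^2$. Averaged over bins of width comparable to $\eta^{-1/2}$, the correlation function is therefore

$$1+\xi(r)\simeq\begin{cases}\dfrac{4\pi}{3}\Big(\dfrac{a\eta}{2\pi}\Big)^{3/2}e^{-a\eta r^2/2},&\Lambda<\Lambda_c,\\[8pt] \dfrac{(a+b)\eta}{12\,r}\,e^{-(a+b)\eta r^2/4},&\Lambda>\Lambda_c.\end{cases} \tag{35}$$

For $\Lambda>\Lambda_c$ the other half of the pairs accumulate at $r=2$. Before $t_c$ the inner slope is $-1$ and the profile does not depend on $\Lambda$. After $t_c$ there is a flat core, which narrows as $\Lambda$ decays. No choice of $\tau$ produces the $r^{-1.8}$ law of Peebles (1980) in this limit.

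## 7 Conclusion

We have evaluated the partition function of galaxies with dynamical dark energy without a weak-coupling expansion. Equation (11) holds for all parameter values and yields the exact phase diagram at small softening. Equation (22) fixes the partition function up to a bounded factor at large $N$, and shows that the cluster splits at the value $\Lambda_c$ in (4). The resulting entropy, counts and correlation function differ qualitatively from those of P17. Equations (30) and (31) show that dark energy stabilizes the diffuse gas far less than radial analyses suggest.

These are equilibrium results for a bounded cell, and the two-cluster state rests against its wall. They do not address whether real galaxies have time to reach equilibrium. The constants in (22) are not uniform as $\Lambda\to\Lambda_c$, and we do not claim that the numbers in (30) are optimal.
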